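\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.75cm]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\thick}{\mathcal{S}}
\newcommand{\nang}{\mathscr{N}}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\title{The octahedral axiom for separable extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that the modules over a separable exact monad on an
  idempotent complete $n$-angulated category form an $n$-angulated
  category. For $n=3$, this shows that separable extensions inherit
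  Verdier's octahedral axiom, a point left open by Balmer. In
  particular, the equivariant objects for a finite group of invertible
  order form a triangulated category, whether or not there is an
  enhancement. We also show that Verdier quotients exist without the
  octahedral axiom.
\end{abstract}

\subjclass[2020]{18G80, 18C20}
\keywords{Triangulated categories, $n$-angulated categories, octahedral
  axiom, separable monads, equivariant categories}

\maketitle

\section{Introduction}
The axioms for triangulated categories go back to Puppe \cite{Puppe}
and Verdier \cite{Verdier}, and the two lists differ by Verdier's
octahedral axiom. Geiss, Keller and Oppermann \cite{GKO} extended the
axioms to $n$-angulated categories, with Neeman's mapping cone axiom
\cite{N1} in the last place, and Bergh and Thaule \cite{BT} showed that
this is equivalent to a higher octahedral axiom. It is now known that
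the last axiom does not follow from the others; see \cite{CILLSZ} for
$n=3$ and \cite{HHZ} for the higher setting. It therefore has to be
checked for every construction of new categories from old ones.

Few such constructions can be carried out from the axioms alone. The
classical one is localization. A second one, found by Balmer
\cite{Balmer}, is the passage to modules over a separable monad. It
covers equivariant objects for finite groups, separable extensions of
scalars, and the \'etale maps of tensor triangular geometry. Balmer
proved that the modules inherit the first three axioms. He obtained the
octahedral axiom only under a stronger hypothesis on the base, namely a
triangulation of higher order. For this reason, later work on
equivariant categories and scalar extensions either uses an enhancement
or takes the triangulation of the new category as an assumption, cf.\
\cite{Chen,Elagin,Sosna,Sun}. Enhancements need not exist
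\cite{MSS,RV}.

In this paper, we show that no additional hypothesis is needed, and
that the construction works for every $n \geq 3$. Namely, \emph{if $\C$
  is an idempotent complete $n$-angulated category and $M$ is a
  separable exact monad on $\C$, then the category of $M$-modules has a
  unique $n$-angulation for which the forgetful functor is exact.} For
$n=3$, the new part is the octahedral axiom. For $n \geq 4$, we must
also construct the $n$-angles, since an $n$-angle is no longer
determined up to isomorphism by its first morphism.

The proof turns the mapping cone axiom into a linear equation in a
homotopy category of unbounded complexes. Solvability of such an
equation is reflected by separable functors. The starting point is
Heller's description of pre-triangulations \cite[Theorem 16.4]{Heller},
extended to all $n$ in \cite{GKO}. For $n=3$, obstructions to the
octahedral axiom in terms of Heller's theory have been developed by He
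and Le \cite{HL} and by D\'iaz Cabrera and Muro \cite{DM}, see also
\cite{CILLSZ}. Our Theorem \ref{thm:criterion} is an $n$-angulated
criterion of the same kind, and we prove it directly.

We add three further results on the role of the axiom. A
pre-$n$-angulated category of characteristic $p$ is always
$pn$-angulated. The $3\times 3$ Lemma cannot be proved without the
octahedral axiom. On the other hand, Verdier's localization theorem
can.

The sections are arranged as follows. In Section \ref{sec:axioms}, we
recall the axioms and translate the first three into the language of
complexes, and in Section \ref{sec:N4} we do the same for the fourth.
The main theorem is proved in Section \ref{sec:separable}, and the
further results in Section \ref{sec:further}. In Section
\ref{sec:example}, we apply the theorem to group actions and cluster
tilting subcategories.

\section{The Axioms and Exact Complexes}
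\label{sec:axioms}
Let $\C$ be an additive category, $\Sigma$ an automorphism of $\C$, and
$n \geq 3$ an integer. An \emph{$n$-$\Sigma$-sequence} $A$ is a diagram
\[
  A_1 \xrightarrow{\alpha_1} A_2 \xrightarrow{\alpha_2} \cdots
  \xrightarrow{\alpha_{n-1}} A_n \xrightarrow{\alpha_n} \Sigma A_1 ,
\]
and its \emph{left rotation} has the morphisms
$\alpha_2,\dots,\alpha_n,(-1)^n\Sigma\alpha_1$. A \emph{morphism}
$\varphi\colon A \to B$ consists of maps $\varphi_i\colon A_i \to B_i$
for $1 \leq i \leq n$ which, together with $\Sigma\varphi_1$, commute
with the maps $\alpha_i$ of $A$ and $\beta_i$ of $B$. Following
\cite{GKO}, we consider these axioms for a collection $\nang$ of
$n$-$\Sigma$-sequences, whose members are called \emph{$n$-angles}.
\begin{itemize}
\item[\textbf{(N1)}] (a) The collection is closed under isomorphisms,
  direct sums and direct summands. (b) It contains
  $X \xrightarrow{1} X \to 0 \to \cdots \to 0 \to \Sigma X$ for every
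  object $X$. (c) Every morphism is the first morphism of an $n$-angle.
\item[\textbf{(N2)}] Both the collection and its complement are closed
  under left rotation.
\item[\textbf{(N3)}] For $n$-angles $A$ and $B$, every pair
  $(\varphi_1,\varphi_2)$ with $\beta_1\varphi_1=\varphi_2\alpha_1$
  extends to a morphism $\varphi\colon A \to B$.
\item[\textbf{(N4)}] The extension in (N3) can be chosen so that its
  mapping cone is an $n$-angle. This cone $C(\varphi)$ has the objects
  $A_{i+1}\oplus B_i$ and the morphisms
  $\mat{-\alpha_{i+1} & 0\\ \varphi_{i+1} & \beta_i}$, where
  $A_{n+1}=\Sigma A_1$, $\alpha_{n+1}=\Sigma\alpha_1$ and
  $\varphi_{n+1}=\Sigma\varphi_1$.
\end{itemize}
The collection is a \emph{pre-$n$-angulation} if it satisfies the first
three axioms, and an \emph{$n$-angulation} if it satisfies all four. In
the presence of the first three, (N4) is equivalent to the higher
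octahedral axiom, and for $n=3$ to Verdier's octahedral axiom
\cite{BT,N1}. We call an extension as in (N4) \emph{good}.

For a complex $X$ in $\C$, with differentials
$d_i\colon X_i \to X_{i+1}$, let $X^\sigma$ be the complex with
\[
  (X^\sigma)_i=\Sigma^{-1}X_{i+n}, \qquad
  (d^\sigma)_i=\Sigma^{-1}d_{i+n}.
\]
We define $f^\sigma$ by the same formula when $f$ is a chain map or a
homotopy. Then $\sigma$ is an automorphism of the category of
complexes. It preserves homotopies, and commutes with mapping cones and
with the shift $[1]$, where $X[1]$ has the differentials $-d_{i+1}$.

An $n$-$\Sigma$-sequence $A$ in which consecutive maps compose to zero
(including $\Sigma\alpha_1\circ\alpha_n$) extends to a complex with
$A_{i+n}=\Sigma A_i$ and $\alpha_{i+n}=\Sigma\alpha_i$. In this way,
such sequences are the complexes with $A^\sigma=A$, and their morphisms
are the chain maps with $\varphi^\sigma=\varphi$. We call these chain
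maps \emph{periodic}. The sequence $C(\varphi)$ becomes the usual
mapping cone, and $A[1]$ is isomorphic to the left rotation of $A$
through the signs $(-1)^i$.

A complex $X$ is \emph{exact} if $\Hom_\C(Y,X)$ and $\Hom_\C(X,Y)$ are
acyclic for every object $Y$. We write $\K(\C)$ for the homotopy
category of exact complexes, and $\simeq$ for the homotopy relation.

\begin{lemma}
  \label{lem:comparison}
  Let $X$ and $Y$ be exact complexes.
  \begin{itemize}
  \item[(1)] Maps $f_i\colon X_i \to Y_i$ which are given in two or
    more consecutive degrees, and commute with the differentials there,
    extend to a chain map.
  \item[(2)] Two chain maps $X \to Y$ which agree in one degree are
    homotopic.
  \item[(3)] A chain map $X \to Y$ which is invertible in two
    consecutive degrees is a homotopy equivalence.
  \end{itemize}
\end{lemma}

\begin{proof}
  For (1), extend to the left using the acyclicity of $\Hom_\C(X_i,Y)$,
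  and to the right using that of $\Hom_\C(X,Y_i)$. For (2), suppose
  that $f_i=0$. Put $h_i=0$ and $h_{i+1}=0$, and solve
  $f_j=d_{j-1}h_j+h_{j+1}d_j$ successively to the left and to the right
  in the same way. For (3), extend the two inverses by (1), and apply
  (2) to the two compositions.
\end{proof}

The next lemma makes a chain map periodic when it is periodic up to
homotopy.

\begin{lemma}
  \label{lem:strict}
  Let $f\colon A \to B$ be a chain map between complexes with
  $A^\sigma=A$ and $B^\sigma=B$. If $f^\sigma\simeq f$, then there is a
  periodic chain map $f'\colon A \to B$ with $f'_i=f_i$ for
  $1 \leq i \leq n-1$.
\end{lemma}

\begin{proof}
  Write $f^\sigma-f=\beta h+h\alpha$. Taking degree $1$, applying
  $\Sigma$ and composing with $\alpha_n$ gives
  \[
    \beta_nf_n-\Sigma f_1\circ\alpha_n
    =(f_{n+1}-\Sigma f_1)\alpha_n
    =\beta_n\circ\Sigma h_1\circ\alpha_n .
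  \]
  Put $f'_n=f_n-\Sigma h_1\circ\alpha_n$. Then
  $\beta_nf'_n=\Sigma f_1\circ\alpha_n$ and
  $f'_n\alpha_{n-1}=f_n\alpha_{n-1}$, so that
  $(f_1,\dots,f_{n-1},f'_n)$ is a morphism of $n$-$\Sigma$-sequences.
\end{proof}

From now on, let $\C$ be pre-$n$-angulated. We use two known facts.
First, $n$-angles are exact, by \cite[Proposition 1.5]{GKO} and its
dual. Second, by \cite[Lemma 1.4]{GKO} (see also \cite[Theorem
3.2]{BT}), the following holds.
\begin{itemize}
\item[\textbf{(W)}] If $D \to A$ is a morphism from an $n$-angle to an
  exact $n$-$\Sigma$-sequence, and it is invertible in degrees $1$ and
  $2$, then $A$ is an $n$-angle.
\end{itemize}
Note that a complex $X$ is exact as soon as all the complexes
$\Hom_\C(Y,X)$ are acyclic. Indeed, let $k$ be the morphism preceding
$d_i$ in a rotated $n$-angle. Then $k$ factors through $d_{i-1}$. Hence
$gd_{i-1}=0$ implies $gk=0$, and so $g$ factors through $d_i$.

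An \emph{exact functor} between pre-$n$-angulated categories is an
additive functor which commutes with $\Sigma$ up to a given natural
isomorphism, and takes $n$-angles to $n$-angles. We suppress this
isomorphism, and the induced isomorphism $F(X^\sigma)\cong(FX)^\sigma$.
The following is Heller's comparison isomorphism, in the form we need.

\begin{theorem}
  \label{thm:heller}
  There is a natural isomorphism $e_X\colon X \to X^\sigma$ on $\K(\C)$
  with the following properties:
  \begin{itemize}
  \item[(1)] an exact $n$-$\Sigma$-sequence $A$ is an $n$-angle if and
    only if $e_A=1$,
  \item[(2)] $e_{X[1]}=e_X[1]$,
  \item[(3)] an exact functor $F$ preserves exact complexes, and
    $F(e_X)=e_{FX}$.
  \end{itemize}
\end{theorem}

\begin{proof}
  Given $X$, choose an $n$-angle $D$ with first morphism $d_1$. By
  Lemma \ref{lem:comparison}, there is a homotopy equivalence
  $u\colon D \to X$ which is the identity in degrees $1$ and $2$.
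  Define $e_X=u^\sigma u^{-1}$.

  By (N3) and Lemma \ref{lem:comparison}(2), every chain map $g$
  between $n$-angles is homotopic to a periodic one, hence
  $g^\sigma\simeq g$. Now let $f\colon X \to Y$ be a chain map, and let
  $v\colon D' \to Y$ be any homotopy equivalence from an $n$-angle.
  Taking $g=v^{-1}fu$, we obtain
  \[
    f^\sigma u^\sigma u^{-1}=v^\sigma v^{-1}f
  \]
  in $\K(\C)$. The case $f=1$ shows that $e_X$ can be computed from any
  homotopy equivalence $D' \to X$ with $D'$ an $n$-angle. The general
  case then shows that $e$ is natural. Properties (2) and (3) follow,
  since $D[1]$ and $FD$ are $n$-angles. It also follows that $e_A=1$
  when $A$ is an $n$-angle.

  Conversely, if $e_A=1$, then $u^\sigma\simeq u$. Lemma
  \ref{lem:strict} gives a periodic map $D \to A$ which is the identity
  in degrees $1$ and $2$, and so $A$ is an $n$-angle by (W).
\end{proof}

\section{Axiom (N4)}
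\label{sec:N4}
Let $\varphi\colon A \to B$ be a morphism of $n$-angles. Its cone
$C=C(\varphi)$ is an exact $n$-$\Sigma$-sequence, and it comes with the
periodic maps
\[
  B \xrightarrow{\ \iota\ } C \xrightarrow{\ \pi\ } A[1].
\]
Put $o(\varphi)=e_C-1$, an endomorphism of $C$ in $\K(\C)$. By Theorem
\ref{thm:heller}, the morphism $\varphi$ is good precisely when
$o(\varphi)=0$. We now determine when it can be replaced by a good one.

\begin{theorem}
  \label{thm:criterion}
  For a morphism $\varphi\colon A \to B$ of $n$-angles, the following
  are equivalent:
  \begin{itemize}
  \item[(1)] the pair $(\varphi_1,\varphi_2)$ has a good extension,
  \item[(2)] $o(\varphi)=\iota\lambda\pi$ in $\K(\C)$ for some chain
    map $\lambda\colon A[1] \to B$.
  \end{itemize}
\end{theorem}

The chain map $\lambda$ is not required to be periodic.

\begin{proof}
  Suppose that $\varphi'\colon A \to B$ is periodic and that
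  $\varphi-\varphi'=\beta h+h\alpha$, with maps
  $h_i\colon A_i \to B_{i-1}$. The left hand side is periodic, and so
  the maps
  \[
    \mu_i=(h^\sigma-h)_{i+1}\colon A_{i+1} \to B_i
  \]
  form a chain map $\mu\colon A[1] \to B$. The matrices
  $w_i=\mat{1 & 0\\ h_{i+1} & 1}$ define an isomorphism of complexes
  $w\colon C \to C'=C(\varphi')$, and
  \[
    w^\sigma=w+\iota\mu\pi=w(1+\iota\mu\pi).
  \]
  Naturality of $e$ gives
  \[
    e_{C'}=w^\sigma e_Cw^{-1}=w(1+\iota\mu\pi)e_Cw^{-1}.
  \]
  Since $\pi\iota=0$, the inverse of $1+\iota\mu\pi$ is
  $1-\iota\mu\pi$. By Theorem \ref{thm:heller}(1), we conclude that
  \begin{equation}
    \label{eq:good}
    \varphi' \text{ is good} \iff o(\varphi)=-\iota\mu\pi
    \text{ in } \K(\C).
  \end{equation}

  Every extension $\varphi'$ of $(\varphi_1,\varphi_2)$ is homotopic to
  $\varphi$ by Lemma \ref{lem:comparison}(2). Therefore (1) implies
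  (2).

  Conversely, assume (2) and put $\mu=-\lambda$. There is a unique
  family of maps $h_i\colon A_i \to B_{i-1}$ with
  \[
    h_1=\dots=h_n=0, \qquad h_{i+n}=\Sigma(h_i+\mu_{i-1})
    \quad\text{for all } i.
  \]
  Then $h^\sigma-h$ is the given chain map $\mu$, and so
  $\beta h+h\alpha$ is periodic. It vanishes in degrees $1,\dots,n-1$.
  Thus $\varphi'=\varphi-(\beta h+h\alpha)$ is an extension of
  $(\varphi_1,\varphi_2)$, and it is good by \eqref{eq:good}.
\end{proof}

\section{Separable Extensions}
\label{sec:separable}
An additive functor $U\colon\D \to \C$ is \emph{separable} \cite{NVV}
if there are group homomorphisms
\[
  H\colon\Hom_\C(UX,UY) \to \Hom_\D(X,Y)
\]
with $H(1)=1$ and $H(Ub\circ g\circ Ua)=b\circ H(g)\circ a$. Applied
degree by degree, $H$ takes chain maps $UX \to UY$ to chain maps
$X \to Y$, and homotopies to homotopies. We do not ask $H$ to commute
with $\Sigma$.

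\begin{theorem}
  \label{thm:reflect}
  Let $U\colon\D \to \C$ be a separable exact functor between
  pre-$n$-angulated categories. If $\C$ satisfies \emph{(N4)}, then so
  does $\D$.
\end{theorem}

\begin{proof}
  Let $\varphi$ be a morphism of $n$-angles in $\D$, and choose a chain
  map $z$ representing $o(\varphi)$. By Theorem \ref{thm:heller}(3),
  the chain map $Uz$ represents $o(U\varphi)$. Since $\C$ satisfies
  (N4), Theorem \ref{thm:criterion} gives a chain map $\lambda$ in $\C$
  with $Uz\simeq U\iota\circ\lambda\circ U\pi$. Applying $H$, we obtain
  $z\simeq\iota\circ H(\lambda)\circ\pi$. By Theorem
  \ref{thm:criterion} again, the pair $(\varphi_1,\varphi_2)$ has a
  good extension in $\D$.
\end{proof}

We turn to the situation where $\D$ has no $n$-angles to begin with. A
\emph{separable extension} of the pre-$n$-angulated category $\C$ is an
additive category $\D$ with an automorphism $\Sigma$, together with an
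additive functor $U\colon\D \to \C$ such that
\begin{itemize}
\item[(a)] $U\Sigma=\Sigma U$, and $U$ has a left adjoint $F$,
\item[(b)] the counit $\varepsilon\colon FU \to 1$ has a natural
  section $s$,
\item[(c)] the functor $M=UF$ is exact.
\end{itemize}
Here $F$ commutes with $\Sigma$ through the canonical isomorphism
coming from (a), and $\varepsilon$ is compatible with this isomorphism.
The functor $U$ is separable, with $H(g)=\varepsilon\circ Fg\circ s$.

The main example is the category $\C^M$ of modules over an exact monad
$M$ which is \emph{separable}, meaning that its multiplication has a
section as a map of $M$-bimodules. The unit and the multiplication of
an exact monad are understood to commute with $\Sigma$. In this
example, $U$ is the forgetful functor and $F$ is the free module
functor; see \cite[Section 3]{Balmer}. If $\C$ is idempotent complete,
then so is $\C^M$.

The main work is to complete a morphism in $\D$ to an $n$-angle.

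\begin{lemma}
  \label{lem:existence}
  Let $\D$ be an idempotent complete separable extension of a
  pre-$n$-angulated category $\C$. Then every morphism in $\D$ is the
  first morphism of an $n$-$\Sigma$-sequence $A$ for which $UA$ is an
  $n$-angle.
\end{lemma}

\begin{proof}
  \emph{Step 1.} We extend the given morphism $d_1\colon X_1 \to X_2$
  to a complex $X$ in $\D$ with $UX$ exact. As noted in Section
  \ref{sec:axioms}, it is enough to make each $Ud_{i-1}$ a weak kernel
  of $Ud_i$.

  Suppose that $d_i$ is given. To go left, choose a weak kernel
  $k\colon K \to UX_i$ of $Ud_i$, and let $d_{i-1}\colon FK \to X_i$ be
  its adjoint. Then $d_id_{i-1}=0$, and $k$ factors through $Ud_{i-1}$,
  which is therefore a weak kernel of $Ud_i$.

  To go right, let $c\colon UX_{i+1} \to L$ be the morphism following
  $Ud_i$ in an $n$-angle, and put
  $d_{i+1}=Fc\circ s\colon X_{i+1} \to FL$. Naturality of $s$ gives
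  $d_{i+1}d_i=Fc\circ FUd_i\circ s=0$. Suppose that $g$ is a morphism
  in $\C$ with $0=Ud_{i+1}\circ g=Mc\circ Us\circ g$. Since $M$ takes
  the $n$-angle to an $n$-angle, we can write
  $Us\circ g=MUd_i\circ g'$. Then
  \[
    g=U\varepsilon\circ Us\circ g
    =U\varepsilon\circ MUd_i\circ g'
    =Ud_i\circ U\varepsilon\circ g',
  \]
  as required.

  \emph{Step 2.} We lift $e_{UX}$ to $\D$. Represent it by a chain map
  $z\colon UX \to U(X^\sigma)$, and put
  $t=H(z)\colon X \to X^\sigma$. By Theorem \ref{thm:heller}(3), the
  complex $MUX$ is exact and $Mz$ represents $e_{MUX}$. Naturality of
  $e$ with respect to the chain map $U\varepsilon\colon MUX \to UX$
  gives
  \[
    Ut=(U\varepsilon)^\sigma\circ Mz\circ Us
    \simeq z\circ U\varepsilon\circ Us=z.
  \]
  In particular, $Ut$ has a homotopy inverse $g$. Then $H(g)$ is a
  homotopy inverse of $t$.

  \emph{Step 3.} We use $t$ to close up the complex. Put
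  $\tau_i=\Sigma t_i\colon\Sigma X_i \to X_{n+i}$. The cone of
  $\Sigma t$ is contractible. As $\D$ is idempotent complete, each
  differential of this cone has a kernel, which is a direct summand and
  is preserved by $U$. Let
  \[
    A_n \xrightarrow{\mat{-\alpha_n\\ p}} \Sigma X_1\oplus X_n
    \xrightarrow{\mat{-\Sigma d_1 & 0\\ \tau_1 & d_n}}
    \Sigma X_2\oplus X_{n+1}
  \]
  be such a kernel. Thus $\Sigma d_1\circ\alpha_n=0$ and
  $d_np=\tau_1\alpha_n$. Let $\alpha_{n-1}\colon X_{n-1} \to A_n$ be
  the morphism with $\alpha_n\alpha_{n-1}=0$ and
  $p\alpha_{n-1}=d_{n-1}$, and define $A$ to be
  \[
    X_1 \xrightarrow{d_1} \cdots \xrightarrow{d_{n-2}} X_{n-1}
    \xrightarrow{\alpha_{n-1}} A_n \xrightarrow{\alpha_n} \Sigma X_1 .
  \]
  Consecutive maps compose to zero. We check that $\Hom_\C(Y,UA)$ is
  acyclic for every object $Y$, omitting $U$ from the notation. At
  $X_2,\dots,X_{n-1}$, this follows from the exactness of $UX$, since
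  $\alpha_{n-1}$ and $d_{n-1}$ annihilate the same maps. If
  $y\colon Y \to A_n$ has $\alpha_ny=0$, then $d_npy=0$. Hence
  $py=d_{n-1}y'$ for some $y'$, and $y=\alpha_{n-1}y'$. Finally, if
  $a\colon Y \to \Sigma X_1$ has $\Sigma d_1\circ a=0$, then
  $a=\Sigma d_0\circ b$ for some $b$. The column with entries $-a$ and
  $\tau_0b$ is annihilated by the matrix above, and so $a$ factors
  through $\alpha_n$. Therefore $UA$ is exact.

  \emph{Step 4.} We show that $e_{UA}=1$. In degrees $1,\dots,n+2$, the
  maps
  \[
    1,\ \dots,\ 1,\ p,\ \tau_1,\ \tau_2
  \]
  from $A$ to $X$ commute with the differentials. By Lemma
  \ref{lem:comparison}, their images under $U$ extend to a homotopy
  equivalence $g\colon UA \to UX$. In degree $1$, both $g^\sigma$ and
  $Ut\circ g$ are equal to $Ut_1$, and so these two chain maps are
  homotopic. Using Step 2 and the naturality of $e$, we obtain
  \[
    g^\sigma e_{UA}=e_{UX}\,g=Ut\circ g=g^\sigma
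  \]
  in $\K(\C)$. Since $g^\sigma$ is invertible, it follows that
  $e_{UA}=1$. By Theorem \ref{thm:heller}(1), the sequence $UA$ is an
  $n$-angle.
\end{proof}

We can now prove the main result.

\begin{theorem}
  \label{thm:main}
  Let $\D$ be an idempotent complete separable extension of a
  pre-$n$-angulated category $\C$, and let $\nang_\D$ be the collection
  of $n$-$\Sigma$-sequences $A$ in $\D$ for which $UA$ is an $n$-angle.
  \begin{itemize}
  \item[(1)] The collection $\nang_\D$ is the unique pre-$n$-angulation
    of $\D$ for which $U$ is exact. The functor $F$ is then exact as
    well.
  \item[(2)] If $\C$ is $n$-angulated, then so is $\D$.
  \item[(3)] If the unit $1 \to UF$ has a natural retraction and $\D$
    is $n$-angulated, then so is $\C$.
  \end{itemize}
\end{theorem}

\begin{proof}
  Axioms (N1)(a), (N1)(b) and (N2) are inherited from $\C$, and (N1)(c)
  is Lemma \ref{lem:existence}. For (N3), extend
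  $(U\varphi_1,U\varphi_2)$ by maps $g_3,\dots,g_n$ in $\C$, and put
  $\varphi_i=H(g_i)$. Applying $H$ to each commutative square in $\C$
  gives the corresponding square in $\D$. This includes the last one,
  since $\Sigma U\varphi_1=U\Sigma\varphi_1$. The functor $F$ is exact
  because $UF$ is.

  Let $\nang'$ be another pre-$n$-angulation for which $U$ is exact, so
  that $\nang'\subseteq\nang_\D$. Given $A\in\nang_\D$, choose
  $D\in\nang'$ with the same first morphism. By (N3) for $\nang_\D$,
  there is a morphism $D \to A$ which is the identity in degrees $1$
  and $2$. Then $A\in\nang'$ by (W). This proves (1).

  Part (2) is Theorem \ref{thm:reflect} for the functor $U$. In (3),
  the retraction induces maps
  \[
    \Hom_\D(FX,FY)\cong\Hom_\C(X,UFY) \to \Hom_\C(X,Y)
  \]
  which make $F$ separable, and we apply Theorem \ref{thm:reflect} to
  $F$.
\end{proof}

In the triangulated case, this completes Balmer's theorem.

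\begin{corollary}
  \label{cor:balmer}
  Let $\T$ be an idempotent complete triangulated category, and let $M$
  be a separable exact monad on $\T$. Then $\T^M$ is triangulated, its
  triangles being those whose underlying sequences are triangles in
  $\T$. In particular, the modules over a separable algebra in an
  idempotent complete tensor triangulated category form a triangulated
  category.
\end{corollary}

Since the axioms are self-dual, the same holds for comodules over a
coseparable exact comonad.

\section{Further Results on the Axiom}
\label{sec:further}
The criterion in Theorem \ref{thm:criterion} is additive, and this lets
us remove the obstruction by increasing $n$. For $r \geq 1$, write
$e^{(r)}_X\colon X \to X^{\sigma^r}$ for the composition of $r$
instances of $e$. Let $\nang^{(r)}$ be the collection of exact
$rn$-$\Sigma^r$-sequences $A$ with $e^{(r)}_A=1$. Every $n$-angle,
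regarded as a complex, belongs to $\nang^{(r)}$.

\begin{theorem}
  \label{thm:splice}
  If $\C$ is pre-$n$-angulated, then $\nang^{(r)}$ is a
  pre-$rn$-angulation of $\C$ with respect to $\Sigma^r$. It is an
  $rn$-angulation if $\C$ is $n$-angulated, and also if $r\cdot 1_X=0$
  for every object $X$.
\end{theorem}

\begin{proof}
  Axiom (N1)(a) follows from the naturality of $e^{(r)}$, axiom (N1)(b)
  holds because the sequence in question is contractible, and (N1)(c)
  holds because $n$-angles belong to $\nang^{(r)}$. Axiom (N2) follows
  from Theorem \ref{thm:heller}(2). By naturality, every chain map $f$
  between members of $\nang^{(r)}$ satisfies $f^{\sigma^r}\simeq f$,
  and so (N3) follows from Lemmas \ref{lem:comparison} and
  \ref{lem:strict}. The isomorphism which Theorem \ref{thm:heller}
  attaches to $\nang^{(r)}$ is $e^{(r)}$, since both can be computed
  from a homotopy equivalence with an $n$-angle.

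  Consider a pair $(\varphi_1,\varphi_2)$ between $A,B\in\nang^{(r)}$.
  Choose $n$-angles $D$ and $D'$ with the same first morphisms as $A$
  and $B$, and extend the pair to a morphism $\psi\colon D \to D'$ of
  $n$-angles. Write $C=C(\psi)$ and $o=o(\psi)$. Naturality of $e$
  gives $o\iota=0$ and $\pi o=0$. By the second equality, $o$ factors
  through $\iota$, and hence $o^2=0$. Naturality with respect to $e_C$
  itself gives $e_C^\sigma=e_C$. Therefore
  \[
    e^{(r)}_C=(1+o)^r=1+r\,o .
  \]
  Under either hypothesis, $r\,o$ has the form $\iota\lambda\pi$. By
  Theorem \ref{thm:criterion} for $\nang^{(r)}$, the pair has an
  extension $\psi'\colon D \to D'$ which is good for $\nang^{(r)}$.

  By (N3), there are morphisms $a\colon A \to D$ and $b\colon D' \to B$
  of $rn$-angles which are the identity in degrees $1$ and $2$. They
  induce $\sigma^r$-periodic homotopy equivalences
  $C(\psi') \leftarrow C(\psi'a) \to C(b\psi'a)$. Consequently,
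  $b\psi'a$ is a good extension of $(\varphi_1,\varphi_2)$.
\end{proof}

For the rest of this section, let $n=3$, and let $\T$ be a
pre-triangulated category. We look at two standard consequences of the
octahedral axiom. The first is the $3\times 3$ Lemma \cite[Lemma
2.6]{May}. It says that every commutative square extends to a diagram
whose first three rows and columns are triangles, and which commutes
except for one anticommutative square in the last corner. The following
converse is elementary, and may be known to experts.

\begin{theorem}
  \label{thm:3x3}
  If the $3\times 3$ Lemma holds in $\T$, then $\T$ is triangulated.
\end{theorem}

\begin{proof}
  Let $\varphi\colon A \to B$ be a morphism of triangles. The cone
  $C(1_A)$ is contractible, and hence a triangle by Theorem
  \ref{thm:heller}. Put $B'=B\oplus C(1_A)$, with maps $\beta'_i$, and
  let $\varphi'=(\varphi,\iota)\colon A \to B'$. Apply the $3\times 3$
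  Lemma to the square $(\varphi'_1,\varphi'_2)$. A triangle is
  determined up to isomorphism by its first map, so we obtain morphisms
  of triangles $A \xrightarrow{\psi} B' \xrightarrow{\chi} D$, with
  $\psi_1=\varphi'_1$ and $\psi_2=\varphi'_2$, such that each pair
  $(\psi_i,\chi_i)$ begins a triangle.

  The maps $\psi_1$ and $\psi_2$ are split monomorphisms. Suppose that
  $\psi_3x=0$. Then $\Sigma\psi_1\circ\alpha_3x=0$, and so
  $x=\alpha_2y$ for some $y$. As $\beta'_2\psi_2y=0$, the map $\psi_2y$
  factors through $\beta'_1$. Its component in $C(1_A)$ gives
  $(0,y)=(-\alpha_2z_2,\ z_2+\alpha_1z_1)$ for some $z_1$ and $z_2$,
  whence $x=\alpha_2y=0$. Thus $\psi_3$ is a monomorphism too, and the
  sequence $A \to B' \to D$ is split exact in each degree.

  Let $q\colon B' \to B$ be the projection. There are now periodic
  homotopy equivalences $D \leftarrow C(\psi) \to C(q\psi)$. By Theorem
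  \ref{thm:heller}, the morphism $q\psi$ is a good extension of
  $(\varphi_1,\varphi_2)$.
\end{proof}

The second consequence is the existence of Verdier quotients. The usual
proof uses an octahedron to show that the morphisms with cone in a
given thick subcategory are closed under composition. Here the axiom
can be avoided.

\begin{theorem}
  \label{thm:verdier}
  Let $\T$ be an essentially small pre-triangulated category, and let
  $\thick$ be a full additive subcategory closed under
  $\Sigma^{\pm 1}$, cones and direct summands. Then the morphisms with
  cone in $\thick$ form a saturated multiplicative system compatible
  with the triangles. The localization $\T/\thick$ is pre-triangulated,
  and the functor $\T \to \T/\thick$ is exact with kernel $\thick$.
\end{theorem}

\begin{proof}
  Let $\A$ be Freyd's abelian category of finitely presented functors
  on $\T$ \cite{Freyd}. The objects of $\T$ are projective and
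  injective in $\A$, every object of $\A$ embeds in one of them, and
  triangles give exact sequences in $\A$. These facts use only the
  first three axioms. Let $\A_\thick$ consist of the objects $E\in\A$
  such that every composition $X \to E \to Y$ with $X,Y\in\T$ factors
  through an object of $\thick$. By projectivity and injectivity,
  $\A_\thick$ is closed under quotients and subobjects.

  We show that it is closed under extensions. Let $E'\subseteq E$ with
  $E'$ and $E/E'$ in $\A_\thick$, and consider
  $X \xrightarrow{p} E \xrightarrow{i} Y$. Embed $E/E'$ in an object
  $Y''$ of $\T$. The resulting map $X \to Y''$ factors through some
  $q\colon X \to S''$ with $S''\in\thick$. Choose a triangle
  \[
    \Sigma^{-1}S'' \xrightarrow{k} X' \xrightarrow{a} X
    \xrightarrow{q} S''.
  \]
  Then $pa$ has its image in $E'$, and so $ipa=cb$ for some
  $b\colon X' \to S'$ and $c\colon S' \to Y$ with $S'\in\thick$.
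  Complete $bk$ to a triangle
  $\Sigma^{-1}S'' \to S' \xrightarrow{j} S \to S''$, in which
  $S\in\thick$. By (N3), there is a map $f\colon X \to S$ with $fa=jb$.
  Since $cbk=ipak=0$, we can write $c=c'j$. Now $(ip-c'f)a=0$, so that
  $ip-c'f$ factors through $q$. Hence $ip$ factors through
  $S\oplus S''$.

  It follows that $h\colon\T \to \A/\A_\thick$ is a homological
  functor. An object is annihilated by $h$ if and only if its identity
  factors through $\thick$, that is, if and only if it lies in
  $\thick$. Therefore a morphism $g$ has its cone in $\thick$ if and
  only if all the maps $h(\Sigma^ig)$ are invertible. For a homological
  functor on a pre-triangulated category, these morphisms form a
  saturated multiplicative system compatible with the triangles, and
  the localization is pre-triangulated with exact localization functor
  \cite[Section 05R1]{Stacks}. The kernel contains $\thick$, and it is
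  no larger because $h$ factors through the localization.
\end{proof}

\section{An Example: Equivariant Objects}
\label{sec:example}
Let a finite group $G$ act by exact autoequivalences on an idempotent
complete pre-$n$-angulated category $\C$, with structure isomorphisms
which commute with $\Sigma$. Assume that $|G|$ is invertible in $\C$.
The category $\C^G$ of equivariant objects is idempotent complete, and
$\Sigma$ lifts to it. The forgetful functor $U\colon\C^G \to \C$ has a
left and right adjoint $F$, with $UFX=\bigoplus_{g\in G}gX$. Averaging
over $G$ gives a natural section of the counit, and projecting onto the
summand $g=1$ gives a natural retraction of the unit, cf.\
\cite{Chen,Elagin}. Thus all three parts of Theorem \ref{thm:main}
apply.

\begin{corollary}
  \label{cor:equivariant}
  The category $\C^G$ has a unique pre-$n$-angulation for which $U$ is
  exact. It is $n$-angulated if and only if $\C$ is. In particular, if
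  $G$ acts as above on an idempotent complete triangulated category
  $\T$, then $\T^G$ is triangulated.
\end{corollary}

Extension of scalars is treated in the same way. If $\C$ is linear over
a field $k$, and $k'$ is a finite separable extension of $k$, then
$k'\otimes_k-$ is a separable exact monad with split unit. The category
of $k'$-modules in $\C$ is therefore $n$-angulated if and only if $\C$
is.

Finally, we compare Corollary \ref{cor:equivariant} with the standard
construction of $n$-angulated categories. Let $G$ act on $\T$ as in the
corollary, and let $\C$ be a $G$-stable $(n-2)$-cluster tilting
subcategory of $\T$ with $\Sigma^{n-2}\C=\C$. By \cite[Theorem 1]{GKO},
the category $\C$ is $n$-angulated, its $n$-angles being spliced from
$n-2$ triangles in $\T$.

The subcategory $\C^G$ of $\T^G$ is again $(n-2)$-cluster tilting.
Indeed, $\Hom_{\T^G}(X,\Sigma^iY)=0$ for $X,Y\in\C^G$ and
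$1 \leq i \leq n-3$, because $U$ is faithful. If $Y\in\T^G$ satisfies
these equalities for all $X=FC$ with $C\in\C$, then $UY\in\C$ by
adjunction. Moreover, the adjoint $FC \to Y$ of a right
$\C$-approximation $C \to UY$ is a right $\C^G$-approximation, since
each $X\in\C^G$ is a direct summand of $FUX$. The dual statements hold
because $F$ is also right adjoint to $U$.

Since $\T^G$ is triangulated, \cite[Theorem 1]{GKO} now gives an
$n$-angulation of $\C^G$. The functor $U$ preserves triangles, and
hence the $n$-angles spliced from them. By the uniqueness in Theorem
\ref{thm:main}, this is the $n$-angulation of Corollary
\ref{cor:equivariant}. Thus the two constructions commute, for an
arbitrary idempotent complete triangulated category $\T$.

\begin{thebibliography}{99}
\bibitem{Balmer}P.\ Balmer, \emph{Separability and triangulated
    categories}, Adv.\ Math.\ \textbf{226} (2011), 4352--4372.
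\bibitem{BT}P.A.\ Bergh and M.\ Thaule, \emph{The axioms for
    $n$-angulated categories}, Algebr.\ Geom.\ Topol.\ \textbf{13}
  (2013), 2405--2428. Numbering as in the 2011 arXiv version.
\bibitem{Chen}X.-W.\ Chen, \emph{A note on separable functors and
    monads with an application to equivariant derived categories},
  Abh.\ Math.\ Semin.\ Univ.\ Hambg.\ \textbf{85} (2015), 43--52.
\bibitem{CILLSZ}X.-W.\ Chen, S.O.\ Ivanov, J.\ Liu, X.-S.\ Lu, V.\
  Sosnilo and C.\ Zhang, \emph{Pretriangulated categories failing
    (TR4)}, arXiv:2608.09777.
\bibitem{DM}J.\ D\'iaz Cabrera and F.\ Muro, \emph{A cohomology
    operation encoding the octahedral axiom}, arXiv:2610.35232.
\bibitem{Elagin}A.\ Elagin, \emph{On equivariant triangulated
    categories}, arXiv:1403.7027.
\bibitem{Freyd}P.\ Freyd, \emph{Stable homotopy}, in Proc.\ Conf.\
  Categorical Algebra (La Jolla, 1965), Springer, 1966, 121--172.
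\bibitem{GKO}C.\ Geiss, B.\ Keller and S.\ Oppermann,
  \emph{$n$-angulated categories}, J.\ Reine Angew.\ Math.\
  \textbf{675} (2013), 101--120. Numbering as cited in \cite{BT}.
\bibitem{HHZ}Jian He, Jing He and P.\ Zhou, \emph{A
    pre-$(n+2)$-angulated category which is not $(n+2)$-angulated},
  arXiv:2608.29221.
\bibitem{HL}P.\ He and B.\ Le, \emph{From pre-triangulation to
    triangulation: obstructions and exact lifting}, arXiv:2609.08684.
\bibitem{Heller}A.\ Heller, \emph{Stable homotopy categories}, Bull.\
  Amer.\ Math.\ Soc.\ \textbf{74} (1968), 28--63.
\bibitem{May}J.P.\ May, \emph{The additivity of traces in triangulated
    categories}, Adv.\ Math.\ \textbf{163} (2001), 34--73.
\bibitem{MSS}F.\ Muro, S.\ Schwede and N.\ Strickland,
  \emph{Triangulated categories without models}, Invent.\ Math.\
  \textbf{170} (2007), 231--241.
\bibitem{NVV}C.\ N\u{a}st\u{a}sescu, M.\ Van den Bergh and F.\ Van
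  Oystaeyen, \emph{Separable functors applied to graded rings}, J.\
  Algebra \textbf{123} (1989), 397--413.
\bibitem{N1}A.\ Neeman, \emph{Some new axioms for triangulated
    categories}, J.\ Algebra \textbf{139} (1991), 221--255.
\bibitem{Puppe}D.\ Puppe, \emph{On the formal structure of stable
    homotopy theory}, Colloquium on algebraic topology, Aarhus
  Universitet, 1962, 65--71.
\bibitem{RV}A.\ Rizzardo and M.\ Van den Bergh, \emph{A $k$-linear
    triangulated category without an enhancement}, Ann.\ of Math.\
  \textbf{191} (2020), 393--437.
\bibitem{Sosna}P.\ Sosna, \emph{Scalar extensions of triangulated
    categories}, Appl.\ Categ.\ Structures \textbf{22} (2014),
  211--227.
\bibitem{Stacks}The Stacks Project Authors, \emph{The Stacks project},
  https://stacks.math.columbia.edu.
\bibitem{Sun}C.\ Sun, \emph{A note on equivariantization of additive
    categories and triangulated categories}, J.\ Algebra \textbf{534}
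  (2019), 483--530.
\bibitem{Verdier}J.-L.\ Verdier, \emph{Des cat\'egories d\'eriv\'ees
    des cat\'egories ab\'eliennes}, Ast\'erisque \textbf{239} (1996).
\end{thebibliography}

\end{document}
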